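# Quantum Minimal Surfaces from Arbitrary Affine Algebraic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every reduced affine algebraic curve can be quantized as a quantum minimal surface, for every positive value of the Planck constant. This solves, for algebraic curves, a problem posed by Cornalba and Taylor. Solutions of rank one with power weights at infinity are classified by a stability condition. On a smooth connected curve they are parametrized by flat unitary line bundles. Their coherent states recover the metric and the Poisson bracket of the curve, with an explicit error bound.

## 1 Introduction

Hermitian operators $X_1,\dots,X_{2m}$ form a quantum minimal surface [1] in $\mathbb R^{2m}$ if $\sum_i[X_i,[X_i,X_k]]=0$ for all $k$. With Poisson brackets in place of commutators, these equations describe classical minimal surfaces, such as complex curves in $\mathbb C^m$. The quantum counterparts of complex curves are the solutions $W_j=X_{2j-1}+\mathrm iX_{2j}$ of

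$$[W_j,W_k]=0,\qquad \sum_{j=1}^m[W_j^\dagger,W_j]=\epsilon1,\qquad \epsilon>0.\tag{1.1}$$

They satisfy the double commutator equations by the Jacobi identity.

In 1998 Cornalba and Taylor [5, Section 2.3] asked for a solution of (1.1) obeying the equations of a given curve $C$. They proposed to let $W_j$ act by multiplication on holomorphic functions on $C$, so that the unknown is an inner product, and they computed it perturbatively in $\epsilon$. Arnlind, Hoppe and Kontsevich [1] asked for such an inner product on a finitely generated $\mathbb C[z_1,\dots,z_m]$-module, and predicted that it exists for modules supported on curves. Bhattacharya and Kontsevich [2], following Nekrasov, view (1.1) as an infinite-dimensional King equation.

The exact solutions in the literature rely on a circle symmetry. Lines and hyperbolas are elementary [1]. For the parabola $W_2=W_1^2$ one needs a positive solution of the discrete Painlevé equation

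$$v_n(1+v_{n+1}+v_{n-1})=(n+1)\epsilon,\qquad v_{-1}=0.\tag{1.2}$$

It exists by [1] and is determined in [4, 8]. Felder and Hoppe [7] obtain it from orthogonal polynomials with a complex density, and treat $W_2=W_1^{d-1}$ subject to a conjecture on Gram determinants. Without symmetry there is no such recurrence relation. To our knowledge, no affine curve of positive genus has been quantized beyond perturbation theory.

In this paper we show that the inner product exists **for every reduced affine algebraic curve and every $\epsilon>0$** (Theorem 2.1 and Corollary 2.2). The curve may be singular or reducible, with arbitrary behavior at infinity. We start from the inner product

$$\langle f,g\rangle=\int f\bar g\;\mathrm e^{-|z|^2/\epsilon}\,\nu\,\mathrm d^2t,\tag{1.3}$$

where the density $\nu$ behaves like a power on each end of the curve. A bounded change of (1.3) produces a solution exactly when the exponents satisfy a stability condition, and the solution is then unique.

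The exponents play the role of the parabolic weights of Mehta and Seshadri [11]. From Uhlenbeck and Yau [15] and Simpson [12] we take the plan of solving a regularized equation and extracting a destabilizing subobject from a divergent family of solutions. Here the unknown is an operator, and the estimates come from a comparison principle for inner products and from trace identities.

Section 2 contains the statements and examples. In Section 3 we show that (1.3) solves (1.1) up to an operator of trace class, and in Section 4 we study the trace of this operator. The inner product is constructed in Section 5, and the classification is completed in Section 6. Section 7 treats the classical limit, and Section 8 lists open questions.

## 2 Quantization of algebraic curves

Fix $\epsilon>0$ and a reduced algebraic curve $C\subset\mathbb C^m$ of pure dimension one, with normalization $z=(z_1,\dots,z_m)\colon\Sigma\to C$. The components $\Sigma_i$, $i\in I$, of $\Sigma$ are punctured compact Riemann surfaces. For $J\subset I$, let $\Sigma_J=\bigcup_{i\in J}\Sigma_i$, and let $1_J$ be its characteristic function.

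Let $k_p$ be the order of the pole of $z$ at a puncture $p$. After a unitary change of coordinates, which preserves (1.1), $z_1$ has a pole of order $k_p$ at every $p$. We write $t$ for a local coordinate, $\mathrm d^2t$ for Lebesgue measure, and $z'=\mathrm dz/\mathrm dt$. In asymptotic statements at a puncture, $t$ has a simple pole there.

By a *module* we mean a $\mathbb C[z_1,\dots,z_m]$-submodule $M\subset\mathbb C[\Sigma]$ of finite codimension. Up to isomorphism, these are the finitely generated torsion-free $\mathbb C[C]$-modules of rank one on every component. We put

$$\ell_J=\dim\mathbb C[\Sigma_J]/(M\cap\mathbb C[\Sigma_J]).$$

The module is *indecomposable* if $1_JM\subset M$ only for $J=\varnothing,I$. The main example is $M=\mathbb C[C]$, which is indecomposable if $C$ is connected.

Let $\alpha=(\alpha_p)$ be real numbers, one for each puncture. A *density with weights $\alpha$* is a smooth positive area form $\nu\,\mathrm d^2t$ on $\Sigma$ such that

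1. $\log\nu-2\alpha_p\log|t|$ is bounded and harmonic near each puncture $p$;
2. $b=\partial\bar\partial\varphi$ is positive, where $\varphi=|z|^2/\epsilon-\log\nu$.

Densities exist for all $\alpha$, see Section 3. Let $L^2$ be the Hilbert space with inner product (1.3), and let $\mathcal H$ be the closure of $M$ in it. Put

$$\mathcal D=\{f\in\mathcal H\mid |z|^kf\in L^2\text{ for all }k\ge0\}.$$

Let $W_j$ be multiplication by $z_j$, and $W_j^*$ its adjoint for (1.3).

A *quantization* of $(M,\alpha)$ is an inner product $(f,g)=\langle Gf,g\rangle$, with $G$ positive, bounded and boundedly invertible on $\mathcal H$, for which the $W_j$ have adjoints $W_j^\dagger\colon\mathcal D\to\mathcal D$ satisfying (1.1). This notion depends on $\nu$ only through $\alpha$. Two quantizations are *equivalent* if a unitary map identifies their domains $\mathcal D$ and their operators $W_j$.

In Proposition 4.2 we attach to each component a real number $\gamma_i$, depending only on $z|_{\Sigma_i}$ and $\epsilon$. Let $\alpha(\Sigma_i)$ be the sum of the weights at the punctures of $\Sigma_i$, and put

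$$\tau_J=\ell_J+\sum_{i\in J}\bigl(\alpha(\Sigma_i)-\gamma_i\bigr).$$

We call $(M,\alpha)$ *stable* if $\tau_I=0$ and $\tau_J>0$ for all $\varnothing\ne J\subsetneq I$.

**Theorem 2.1.** *Let $M$ be indecomposable.*

*(a) The pair $(M,\alpha)$ has a quantization if and only if it is stable.*

*(b) There are weights $\alpha$ for which $(M,\alpha)$ is stable.*

*(c) The quantization of a stable pair is unique up to a positive factor. Every bounded operator commuting with the $W_j$ is a scalar. The differences $W_j^\dagger-W_j^*$ are Hilbert–Schmidt, and the $X_k$ are essentially self-adjoint on $\mathcal D$.*

*(d) The quantizations of stable pairs $(M,\alpha)$ and $(M',\alpha')$ are equivalent if and only if there is an invertible rational function $\xi$ on $\Sigma$ with $M'=\xi M$ and $\alpha_p'=\alpha_p+\operatorname{ord}_p\xi$ for all $p$.*

Taking the direct sum over the connected components of $C$ gives the existence statement.

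**Corollary 2.2.** *For every reduced affine algebraic curve $C$ and every $\epsilon>0$, there is a pre-Hilbert space containing $\mathbb C[C]$ as a dense subspace, on which the coordinate operators have adjoints and satisfy (1.1). A polynomial $F$ satisfies $F(W_1,\dots,W_m)=0$ if and only if it vanishes on $C$.*

**Corollary 2.3.** *Let $C$ be smooth and connected. The equivalence classes of quantizations of all pairs $(M,\alpha)$ form a principal homogeneous space for $\operatorname{Hom}(\pi_1(C),U(1))$. Moreover, Corollary 2.2 holds with $\mathbb C[C]$ replaced by any nonzero finitely generated torsion-free $\mathbb C[C]$-module.*

*Proof.* Here $M$ is the ideal of an effective divisor $\Delta$, and stability means that $\Delta+\sum\alpha_pp$ has degree $\gamma$. Every divisor on an affine curve is linearly equivalent to an effective one. By (d), the quantizations therefore correspond to linear equivalence classes of divisors of degree $\gamma$, with integer coefficients on $C$ and real coefficients at the punctures.

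Such a divisor of degree zero is the residue divisor of a unique logarithmic differential with imaginary periods. By Abel's theorem and Jacobi inversion, exponentiating the periods identifies the classes of degree zero with $\operatorname{Hom}(\pi_1(C),U(1))$.

The last claim holds because a finitely generated torsion-free module over a Dedekind domain is a direct sum of ideals. ∎

**Example 2.4.** A smooth Weierstrass cubic has a two-dimensional torus of quantizations. The graph of any polynomial has exactly one. For the parabola $z=(t,t^2)$, uniqueness forces invariance under rotations of $t$. The monomials are then orthogonal, and $v_n=(t^{n+1},t^{n+1})/(t^n,t^n)$ is the positive solution of (1.2).

**Example 2.5.** A line has $\gamma=0$, by the Fock representation. For the coordinate ring of $z_1z_2=0$, stability thus means $\alpha_1+\alpha_2=-1$ and $\alpha_1,\alpha_2>-1$. Indeed, (1.1) is solved by orthogonal monomials with $(z_j^{n+1},z_j^{n+1})=\epsilon(n+1+\alpha_j)(z_j^n,z_j^n)$, and these numbers are positive in exactly this range.

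## 3 Bergman spaces

The constants implied by $\lesssim$ and $\asymp$, and the small positive constants $c$, may depend on $C,\epsilon,M,\nu$.

Choose a smooth function $r\ge1$ equal to $|z_1|$ near the punctures. Fix $0<\delta\le1/2$ with $\delta\le1/k_p$ for all $p$, and put $\sigma=1+\delta<2$. Near the punctures, with $z_1$ as the local coordinate, Puiseux expansion gives

$$|z'|\asymp1,\qquad z''=O(r^{-\sigma}),\qquad b=|z'|^2/\epsilon.\tag{3.1}$$

To see that densities exist, start from any $\nu$ satisfying condition 1. Let $y_a$ be generators of $\mathbb C[\Sigma]$, and let $\zeta$ be a cutoff function equal to $1$ on $[0,1]$. Add $A\,\zeta(r/\varrho)\log(1+\sum|y_a|^2)$ to $\varphi$. A large $A$ makes $b$ positive on the compact set where it was not. The cutoff contributes $O(A\varrho^{-2}\log\varrho)$ to $b$, which is small for large $\varrho$.

We use the metric $b|\mathrm dt|^2$ and its area form $\mathrm dA$. To make all distances finite, we join base points of the components by unit segments. By (3.1), the ends are comparable to flat cones. Hence the metric is complete, balls of radius $\varrho$ have area $\lesssim1+\varrho^2$, and $r$ and $z_j$ are Lipschitz.

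Identify $L^2$ with $L^2(\Sigma,\mathrm dA)$ by multiplication by $(\mathrm e^{-\varphi}/b)^{1/2}$. Let $\mathcal K^s$ be the class of integral operators whose kernels satisfy

$$|A(x,y)|\lesssim r(x)^s\mathrm e^{-c\operatorname{dist}(x,y)}.$$

Then $\mathcal K^s\mathcal K^{s'}\subset\mathcal K^{s+s'}$, and commutators with Lipschitz functions preserve $\mathcal K^s$. Put $\|f\|_u=\|r^uf\|$. By Schur's test, $\|Af\|_u\lesssim\|f\|_{u+s}$ for $A\in\mathcal K^s$. If $s<-1$, then $A$ is Hilbert–Schmidt.

### 3.1 The projection

The quotient $\mathbb C[\Sigma]/M$ is killed by a nonzero polynomial in $z_1$. So $M$ is defined by $\ell_I$ linear conditions on jets at finitely many points. Let $\mathcal H^s$ be the space of holomorphic functions that satisfy these conditions and have $\|f\|_s<\infty$.

Let $P$ be the orthogonal projection of $L^2$ onto $\mathcal H$, and $\tilde P$ the one onto all holomorphic functions in $L^2$. The next lemma uses the methods of Hörmander [9], B. A. Taylor [14], Christ [3] and Delin [6].

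**Lemma 3.1.** *(a) If $f$ is holomorphic and $\|f\|_1<\infty$, then*

$$0\le\int\frac{|z_j'|^2}{b}|f|^2\mathrm e^{-\varphi}\mathrm d^2t-\|(1-\tilde P)\bar z_jf\|^2\le\int|\partial(z_j'/b)|^2|f|^2\mathrm e^{-\varphi}\mathrm d^2t.$$

*(b) $M$ is dense in every $\mathcal H^s$. In particular, $\mathcal H^0=\mathcal H$ and $\mathcal D=\bigcap\mathcal H^s$.*

*(c) $P,\tilde P\in\mathcal K^0$. The projection $\Pi=\tilde P-P$ has rank $\ell_I$ and belongs to every $\mathcal K^s$.*

*(d) Near a puncture $p$,*

$$\sup_{0\ne f\in\mathcal H}|f(x)|^2/\|f\|^2\asymp\mathrm e^{|z|^2/\epsilon}|t|^{2(k_p-1-\alpha_p)}.$$

*Proof.* For a vector field $v\partial_t$, put $Dv=-\mathrm e^\varphi\partial(\mathrm e^{-\varphi}v)$. If $v$ has compact support, integration by parts gives

$$\langle u,Dv\rangle=\int\bar\partial u\,\bar v\,\mathrm e^{-\varphi}\mathrm d^2t,\qquad \|Dv\|^2=\int\bigl(b|v|^2+|\bar\partial v|^2\bigr)\mathrm e^{-\varphi}\mathrm d^2t.\tag{3.2}$$

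Thus the closure of $D$ has closed range, equal to the range of $1-\tilde P$. The Cauchy–Schwarz inequality gives Hörmander's estimate

$$\|(1-\tilde P)u\|^2\le\int b^{-1}|\bar\partial u|^2\mathrm e^{-\varphi}\mathrm d^2t.\tag{3.3}$$

This estimate only needs $b\ge0$, with $b>0$ on the support of $\bar\partial u$.

(a) The first inequality is (3.3) for $u=\bar z_jf$. For the second, use

$$\|(1-\tilde P)u\|^2\ge2\operatorname{Re}\langle u,Dv\rangle-\|Dv\|^2,\qquad v=f\bar z_j'/b.$$

Since the metric is complete, (3.2) extends to this $v$ by cutting off.

(b) Changing $s$ amounts to changing $\alpha$, so let $s=0$. The jet conditions are continuous and finite in number, so we may also take $M=\mathbb C[\Sigma]$.

Replace $|z|^2$ in $\varphi$ by a smooth convex increasing function of $\log|z|$ that equals $|z|^2$ for $|z|\le2\varrho$, never exceeds $|z|^2$, and is eventually affine in $\log|z|$. For large $\varrho$ this gives a subharmonic weight $\varphi_\varrho\le\varphi$. Given $f\in\mathcal H$, let $u$ be $f$ cut off between $|z|=\varrho$ and $|z|=2\varrho$. Let $f_\varrho$ be the holomorphic projection of $u$ for the weight $\varphi_\varrho$.

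Since $\mathrm e^{-\varphi_\varrho}$ decays only polynomially, $f_\varrho\in\mathbb C[\Sigma]$. By (3.3) for $\varphi_\varrho$, we have $\|u-f_\varrho\|\lesssim\|f\|/\varrho$. Hence $f_\varrho\to f$.

(c) Let $\lambda$ be real, bounded and Lipschitz, with $|\partial\lambda|^2\le b/4$. Write $(1-\tilde P)u=Dv$, and put $a=D(\mathrm e^\lambda v)$ and $a'=(\partial\lambda)\mathrm e^\lambda v$. Then $\|a'\|\le\|a\|/2$ by (3.2), and

$$\mathrm e^\lambda Dv=a+a',\qquad D(\mathrm e^{2\lambda}v)=\mathrm e^\lambda(a-a').$$

As $u-Dv$ is orthogonal to $D(\mathrm e^{2\lambda}v)$, we get $\|a\|^2-\|a'\|^2=\operatorname{Re}\langle\mathrm e^\lambda u,a-a'\rangle$. It follows that $\|a\|\le2\|\mathrm e^\lambda u\|$, and so $\|\mathrm e^\lambda\tilde P\mathrm e^{-\lambda}\|\le4$.

Take for $\lambda$ a small multiple of a truncated distance function. The norm of $\tilde P$ between the unit balls at $x$ and $y$ is then $\lesssim\mathrm e^{-c\operatorname{dist}(x,y)}$. On unit balls, $\log(\mathrm e^{-\varphi}/b)$ differs from a harmonic function by a uniformly bounded amount. The mean value inequality in both variables therefore gives $\tilde P\in\mathcal K^0$.

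The range of $\Pi$ is spanned by the vectors representing the jet conditions. By Cauchy's formula, these have the form $\tilde Pu$ with $u$ of compact support. So they decay exponentially.

(d) The upper bound is the mean value inequality. For the lower bound, fix a large $\varrho$. For $x$ far out on an end, we have $\varphi=|z-z(x)|^2/\epsilon+2\operatorname{Re}h$ on the coordinate disc $|z_1-z_1(x)|\le2\varrho$, with $h$ holomorphic. Let $u$ be $\mathrm e^h$ cut off between the radii $\varrho$ and $2\varrho$. Then $\|u\|\lesssim1$, and $\|u-\tilde Pu\|\lesssim\mathrm e^{-c\varrho^2}$ by (3.3). The mean value inequality gives $|\tilde Pu(x)|\ge|\mathrm e^{h(x)}|/2$. This proves the bound for $\tilde P$, and $\Pi(x,x)\to0$ by (c). ∎

By (b) and (c), $P$ projects each weighted $L^2$ space onto $\mathcal H^s$. Hence the $\mathcal H^s$ form a complex interpolation scale, and $\mathcal H^{-s}$ is dual to $\mathcal H^s$. The inclusion $\mathcal H^{s+u}\subset\mathcal H^s$ is compact for $u>0$ by Montel's theorem, and Hilbert–Schmidt for $u>1$.

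Both $W_j$ and $W_j^*=P\bar z_j$ map $\mathcal H^s$ to $\mathcal H^{s-1}$, and

$$W_j^*f=\bar z_jf-[\bar z_j,P]f,\qquad[\bar z_j,P]=(1-P)\bar z_jP\in\mathcal K^0.\tag{3.4}$$

Thus $N=\sum W_jW_j^*$ differs from multiplication by $|z|^2$ by an element of $\mathcal K^1$. In particular,

$$\|f\|_{s+2}\lesssim\|Nf\|_s+\|f\|_{s+1}\quad\text{whenever the right side is finite.}\tag{3.5}$$

### 3.2 The defect and two barriers

The *defect* of (1.3) is $R=\sum[W_j^*,W_j]-\epsilon$. Its quadratic form is

$$\langle Rf,f\rangle=\sum_j\|(1-P)\bar z_jf\|^2-\epsilon\|f\|^2.\tag{3.6}$$

By (3.4), $R\in\mathcal K^0$. Let $\rho$ be a large multiple of $Pr^{-2\sigma}P$. This is a positive injective operator of trace class on $\mathcal H$. Lemma 3.1(a),(c) and (3.1) give

$$-\rho\le R\le\rho,\qquad [W_1^*,W_1]\ge c-\rho.\tag{3.7}$$

So $R$ is of trace class.

For another inner product $\langle Gf,g\rangle$, the adjoint of $W_j$ is $G^{-1}W_j^*G$. The quadratic form of its defect is

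$$q_G(f)=\sum_j\langle GW_jf,W_jf\rangle-\sum_j\langle G^{-1}W_j^*Gf,W_j^*Gf\rangle-\epsilon\langle Gf,f\rangle.$$

This is homogeneous of degree one in $G$. Since inversion reverses the order of positive forms, we have the *comparison principle*

$$G_1\le G_2,\quad G_1f=G_2f\quad\Longrightarrow\quad q_{G_1}(f)\le q_{G_2}(f).\tag{3.8}$$

For $0<\beta\le\beta_0$, define

$$\eta=\beta_0r^{-\delta}-2\beta\log r,\qquad B_\pm=P\mathrm e^{\mp\eta}P.$$

Here $\beta_0\le\delta/2$ is fixed so small that $|\partial\bar\partial\eta|\le b/2$.

**Lemma 3.2.** *Uniformly in $\beta$, the maps $B_\pm\colon\mathcal H^s\to\mathcal H^{s\mp2\beta}$ are isomorphisms, and*

$$\pm q_{B_\pm}(f)\le-c\|f\|_{-\sigma}^2+c^{-1}\|f\|_{-2}^2,\qquad f\in\mathcal H^2.$$

*Proof.* The operator $B_\pm$ describes the inner product with weight $\varphi\pm\eta$. The proofs of Lemma 3.1(a),(c) apply to this weight, with $b_\pm=b\pm\partial\bar\partial\eta$, uniformly in $\beta$. For the finite-rank term, uniformity holds because the jet conditions have a fixed dual basis in $\mathbb C[\Sigma]$. If $P_\pm$ is the corresponding projection, then $B_\pm^{-1}=P_\pm\mathrm e^{\pm\eta}$. This gives the first claim.

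Near the punctures, $\partial\bar\partial\eta=\beta_0\delta^2r^{-2-\delta}/4$ in the coordinate $z_1$. Therefore

$$\pm\bigl(|z'|^2/b_\pm-\epsilon\bigr)\le-cr^{-2-\delta},\qquad|\partial(z_j'/b_\pm)|^2\lesssim r^{-2-2\delta}.$$

Insert this into Lemma 3.1(a), and use $r^{-2-\delta}\mathrm e^{\mp\eta}\gtrsim r^{-2\sigma}$. The remaining compact part of $\Sigma$ and the finite-rank term contribute $O(\|f\|_{-2}^2)$. ∎

### 3.3 Traces of commutators

A bounded operator $Q$ on $\mathcal H$ has *finite energy* if the maps $[W_j,Q],[W_j^*,Q]\colon\mathcal H^1\to\mathcal H^{-1}$ are given by Hilbert–Schmidt operators on $\mathcal H$. Such an operator is bounded on $\mathcal H^1$. These operators form a $*$-algebra. By the Neumann series, this algebra contains the inverses of its positive invertible elements.

Put $\theta_n=\mathrm e^{-r/n}$ and $T_n=P\theta_nP$. Then $T_n\to1$ strongly on each $\mathcal H^s$. Moreover, $T_n$ is of trace class between any two of these spaces. Traces of products containing $T_n$ are therefore cyclic, and do not depend on the space in which they are computed.

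For large $n$, the kernel of $[W_j,T_n]=-[P,z_j][\theta_n,P]$ is $\lesssim n^{-1}\theta_n(x)\mathrm e^{-c\operatorname{dist}(x,y)}$. Since $\int\theta_n\mathrm dA\lesssim n^2$, we obtain

$$\|[W_j,T_n]\|\to0,\qquad\|\theta_n^{-1/2}[W_j,T_n]\|_{\rm HS}\lesssim1.\tag{3.9}$$

In particular, $[W_j,T_n]\to0$ weakly in the Hilbert–Schmidt class.

**Lemma 3.3.** *Let the $A_j$ be Hilbert–Schmidt, and suppose that $S=\sum[A_j,W_j]$ is of trace class. Then $\operatorname{tr}S=0$. For every $Q$ of finite energy,*

$$\operatorname{tr}(QS)=-\sum_j\operatorname{tr}([Q,W_j]A_j).$$

*Proof.* We have $\operatorname{tr}(T_nS)=\sum\operatorname{tr}([W_j,T_n]A_j)\to0$. For the second claim, apply the first to $\sum[QA_j,W_j]=QS+\sum[Q,W_j]A_j$. ∎

## 4 The trace of the defect

A closed subspace $\mathcal V\subset\mathcal H$ is *admissible* if its orthogonal projection $E$ has finite energy and $W_j(\mathcal V\cap\mathcal H^1)\subset\mathcal V$ for all $j$. Its defect $R_{\mathcal V}$ is defined by (3.6), with $P$ replaced by the projection of $L^2$ onto $\mathcal V$. Put $\tau(\mathcal V)=\epsilon^{-1}\operatorname{tr}R_{\mathcal V}$. Since $[W_j^*,E]=(1-E)W_j^*E$,

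$$\epsilon\,\tau(\mathcal V)=\operatorname{tr}(ER)+\sum_j\|[W_j^*,E]\|_{\rm HS}^2.\tag{4.1}$$

By Lemma 3.1(c), $\mathcal V$ remains admissible when $M$ is enlarged to $\mathbb C[\Sigma]$. The number $\tau(\mathcal V)$ does not depend on the ambient space.

**Lemma 4.1.** *If $\mathcal V$ is admissible and has finite codimension $k$ in $\mathcal H$, then $\tau(\mathcal V)=\tau(\mathcal H)+k$.*

*Proof.* The range of $Q=1-E$ lies in $\mathcal H^1$ and is invariant under the $W_j^*$. Hence

$$\operatorname{tr}(QR)+k\epsilon=\sum_j\bigl(\|W_jQ\|_{\rm HS}^2-\|QW_j^*Q\|_{\rm HS}^2\bigr)=\sum_j\|EW_jQ\|_{\rm HS}^2.$$

The last sum is the one in (4.1). ∎

**Proposition 4.2.** *Let $\Sigma$ be connected, with $n_\Sigma$ punctures and Euler characteristic $\chi(\Sigma)$, and let $M=\mathbb C[\Sigma]$. There is a number $\gamma\ge\chi(\Sigma)-n_\Sigma$ such that, for all weights and all densities,*

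$$\tau(\mathcal H)=\sum_p\alpha_p-\gamma.$$

*Proof.* We compare $\nu$ with $h\nu$ in two cases:

- (i) $h\nu$ is another density;
- (ii) $h=|\xi|^2$, with $0\ne\xi\in\mathbb C[\Sigma]$.

Outside a compact set, $h=\mathrm e^\psi$, where $\psi$ is smooth on $\Sigma$ and $\psi-2a_p\log|t|$ is bounded and harmonic near $p$. In case (i), $a_p$ is the change of weight. In case (ii), it is the order of the pole of $\xi$.

Let $P_h,R_h,\tau_h$ denote $P,R,\tau(\mathcal H)$ for $h\nu$. In case (ii), multiplication by $\xi$ is an isometry onto the closure of the ideal $(\xi)$. If $E$ projects onto this closure, then $P_h=\xi^{-1}E\xi$, and Lemma 4.1 gives

$$\tau_h-\tau=\sum_pa_p.\tag{4.2}$$

In both cases $P_h\in\mathcal K^0$ by Lemma 3.1(c). Near the zeros of $\xi$ we use that the kernel of $E$ is divisible by $\xi$.

Orthogonality means that $Ph(1-P_h)=0$. So $\mathrm e^{-\psi}P\mathrm e^\psi(1-P_h)\in\mathcal K^{-2}$. Since $|\nabla\psi|\lesssim1/r$, we have $[P,\psi]\in\mathcal K^{-1}$ and $\mathrm e^{-\psi}P\mathrm e^\psi\equiv P+[P,\psi]$ modulo $\mathcal K^{-2}$. Using $PP_h=P_h$, we find first that $P_h-P\in\mathcal K^{-1}$, and then that

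$$P_h-P\equiv[P,\psi](1-P)\pmod{\mathcal K^{-2}}.$$

The two adjoints of $W_j$ differ by $A_j=(P_h-P)[\bar z_j,P]$. This equals $[P,\psi][\bar z_j,P]$ up to a Hilbert–Schmidt operator. Now $R_h-R=\sum[A_j,W_j]$, and $T_n\to1$ strongly for both inner products. By (3.9),

$$\epsilon(\tau_h-\tau)=\lim_{n\to\infty}\sum_j\operatorname{tr}\bigl([W_j,T_n][P,\psi][\bar z_j,P]\bigr).$$

The right side is linear in $\psi$. If all $a_p$ vanish, then $|\nabla\psi|\lesssim r^{-\sigma}$, so $[P,\psi]$ is Hilbert–Schmidt and the limit is zero. Thus $\tau_h-\tau$ is a linear function of $(a_p)$, the same in both cases. By the Riemann–Roch theorem, every integer vector with sufficiently large entries occurs in case (ii). Therefore (4.2) also holds in case (i), which proves the formula.

For the bound, let $\sum\alpha_p<\chi(\Sigma)-n_\Sigma$. The Gauss–Bonnet theorem gives

$$-\int\partial\bar\partial\log\nu\,\mathrm d^2t=\pi\Bigl(\chi(\Sigma)-n_\Sigma-\sum\alpha_p\Bigr)>0.$$

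By solving a Poisson equation on the compactified surface, we can choose $\nu$ so that $-\partial\bar\partial\log\nu$ is nonnegative, compactly supported, and positive at the zeros of $z'$. Then $b>0$ and $b\ge|z'|^2/\epsilon$. Lemma 3.1(a) gives $R\le0$, that is, $\sum\alpha_p\le\gamma$. ∎

This defines the numbers $\gamma_i$ of Section 2. Let $\mathcal H_J\subset\mathcal H$ consist of the functions supported on $\Sigma_J$. It is admissible by Lemma 3.1(c), and the last two results give $\tau(\mathcal H_J)=\tau_J$. These finitely many subspaces control all the others.

**Proposition 4.3.** *Every admissible subspace has finite codimension in some $\mathcal H_J$. If $(M,\alpha)$ is stable, then $\tau(\mathcal V)>0$ for all admissible $\mathcal V\ne0,\mathcal H$.*

*Proof.* The second claim follows from the first by Lemma 4.1. For the first, we discard the components on which $\mathcal V$ vanishes identically, and enlarge $M$ to $\mathbb C[\Sigma]$. We must show that $\mathcal V^\perp$ is finite-dimensional. Suppose that it is not, and let $Q$ be the projection onto it.

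For all but countably many $w\in\mathbb C$, the fiber $z_1^{-1}(w)$ is unramified, its points have distinct images in $C$, and none of them is a common zero of $\mathcal V$. Fix such a $w$.

Consider $L=Q(W_1-w)$ on $\mathcal V^\perp$, with domain $Q\mathcal H^1$. Its adjoint is $L^*=W_1^*-\bar w$ on the same domain. Indeed, these operators differ from multiplication by $z_1$ and $\bar z_1$ by bounded maps into $L^2$. Their graph norms are thus equivalent to $\|\cdot\|_1$, so $L^*L$ and $LL^*$ have discrete spectrum. By (3.7),

$$\|Lf\|^2-\|L^*f\|^2\ge c\|f\|^2-\langle\rho f,f\rangle-\|[W_1,Q]f\|^2.$$

Sum this over the first $n$ eigenvectors of $L^*L$. The variational principle for sums of eigenvalues gives

$$\sum_{a\le n}\lambda_a(L^*L)\ge\sum_{a\le n}\lambda_a(LL^*)+cn-O(1).$$

The two operators have the same nonzero eigenvalues. If $\ker L^*=0$, then $\lambda_a(L^*L)\le\lambda_a(LL^*)$ for all $a$, which is impossible. So $\ker L^*\ne0$.

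A function vanishing on the fiber is divisible by $z_1-w$. Hence $\ker(W_1^*-\bar w)$ is spanned by the vectors representing evaluation at the points of the fiber. They are joint eigenvectors of the $W_j^*$, with distinct joint eigenvalues. The nonzero subspace $\ker L^*$ is invariant under the $W_j^*$, so it contains one of them. The corresponding point is a common zero of $\mathcal V$, a contradiction. ∎

## 5 Construction of the inner product

For positive invertible $G$ of finite energy, put

$$A_j=G^{-1}[W_j^*,G],\qquad S(G)=\sum_j[A_j,W_j].$$

Then $W_j^\dagger=W_j^*+A_j$ and $q_G(f)=\langle(R+S(G))f,Gf\rangle$. The equation to be solved is $S(G)=-R$.

We will use that a sequence of operators bounded uniformly on $\mathcal H$ and on $\mathcal H^1$ has a subsequence converging strongly on $\mathcal H$. This holds because the inclusion $\mathcal H^1\subset\mathcal H$ is compact.

### 5.1 Regularity

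**Lemma 5.1.** *Suppose that $S=S(G)$ is of trace class. Then for $T=G$ and $T=G^{-1}$,*

$$\|[W_j^*,T]\|_{\rm HS}+\|T\|_{\mathcal H^2\to\mathcal H^2}\lesssim\|T\|,$$

*with a constant depending on $G$ only through a bound on the trace norm of $S$. If $S=-R$, then $G^{\pm1}$ are bounded on every $\mathcal H^s$, and $G$ defines a quantization.*

*Proof.* Put $Y_j=[W_j^*,G]$ and $\tilde Y_j=[W_j^*,G^{-1}]$. The Leibniz rule gives

$$\sum[Y_j,W_j]=\sum Y_j^*G^{-1}Y_j+GS,\qquad\sum[\tilde Y_j,W_j]=\sum\tilde Y_jG\tilde Y_j^*-SG^{-1}.\tag{5.1}$$

By Lemma 3.3, the positive operators $\sum Y_j^*G^{-1}Y_j$ and $\sum\tilde Y_jG\tilde Y_j^*$ have traces $\lesssim\|G\|$ and $\lesssim\|G^{-1}\|$, respectively. This gives the Hilbert–Schmidt bound, and hence a bound on $\mathcal H^1$. It also shows that the right sides in (5.1) have norm $\lesssim\|T\|$. The left sides equal

$$\sum_j\bigl(W_j^*TW_j+W_jTW_j^*-TW_j^*W_j\bigr)-NT.\tag{5.2}$$

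So $\|NTf\|\lesssim\|T\|\,\|f\|_2$, and (3.5) gives the bound on $\mathcal H^2$.

Now let $S=-R$. Suppose that $G^{\pm1}$ are bounded on $\mathcal H^u$ for $0\le u\le s$, where $s\ge2$, and put $s'=s+1/s$. The operators $Y_j,\tilde Y_j$ and their adjoints map $\mathcal H\to\mathcal H$ and $\mathcal H^s\to\mathcal H^{s-1}$. By interpolation they map $\mathcal H^{s-1}$ to $\mathcal H^{(s-1)^2/s}=\mathcal H^{s'-2}$.

It follows that all terms in (5.1) and (5.2) other than $NT$ map $\mathcal H^{s'}$ to $\mathcal H^{s'-2}$. By (3.5), $T$ is bounded on $\mathcal H^{s'}$. The iteration $s\mapsto s+1/s$ tends to infinity, and negative indices follow by duality. Therefore $W_j^\dagger=G^{-1}W_j^*G$ preserves $\mathcal D$. ∎

### 5.2 A regularized equation

**Lemma 5.2.** *For $0<\kappa\le1$, there is a positive $G$ of finite energy with $\|G^{\pm1}\|\le2/\kappa$ and*

$$S(G)=\kappa(\rho G-G^{-1}\rho)-R.\tag{5.3}$$

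*Proof.* Let $M_n$ be increasing finite-dimensional subspaces with union $M$. On positive invertible operators $G$ that are the identity on $M_n^\perp$, consider the function

$$\sum_j\operatorname{tr}\bigl(G^{-1}W_j^*GW_j-W_j^*W_j\bigr)+\epsilon\log\det G+\kappa\operatorname{tr}\rho(G+G^{-1}).$$

The operators in the first sum have finite rank. If $E$ projects onto $M_n^\perp$, the $j$-th trace equals

$$\|G^{1/2}W_jG^{-1/2}-EW_jE\|_{\rm HS}^2-\|W_j-EW_jE\|_{\rm HS}^2,$$

so it is bounded below. Since $\rho$ is positive definite on $M_n$, the function has a minimum $G=G_n$. Its derivative in the direction $\dot G$ is

$$\operatorname{tr}G^{-1}\dot G\bigl(\kappa(\rho G-G^{-1}\rho)-R-S(G)\bigr).$$

Thus (5.3) holds as an identity of forms on $M_n$. In particular, for $f\in M_n$,

$$q_G(f)=\kappa\bigl(\langle\rho Gf,Gf\rangle-\langle\rho f,f\rangle\bigr).\tag{5.4}$$

If the largest eigenvalue $\lambda$ of $G$ exceeds $1$, its eigenvector $f$ lies in $M_n$. By (3.8) and (3.7),

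$$\kappa(\lambda^2-1)\langle\rho f,f\rangle=q_G(f)\le\lambda\langle Rf,f\rangle\le\lambda\langle\rho f,f\rangle.$$

So $\lambda\le2/\kappa$. The same argument for the smallest eigenvalue gives $\|G^{-1}\|\le2/\kappa$.

Next, multiply (5.3) by $G-1$, which is supported on $M_n$, and take the trace. The left side becomes $-\sum\|G^{-1/2}[W_j^*,G]\|_{\rm HS}^2$, and the right side is bounded uniformly in $n$. Hence the $G_n$ are uniformly bounded on $\mathcal H^1$. Along a subsequence, $G_n^{\pm1}$ converge strongly and the commutators converge weakly in the Hilbert–Schmidt class. The limit satisfies (5.3) as an identity of forms on $M$, and so on $\mathcal H^1$. ∎

### 5.3 Removing the regularization

Assume $\operatorname{tr}R=0$, and let $G_\kappa$ be given by Lemma 5.2. Equation (5.4) now holds on $\mathcal H^1$. By Lemma 3.3,

$$\operatorname{tr}\rho G_\kappa=\operatorname{tr}\rho G_\kappa^{-1}.\tag{5.5}$$

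As $G_\kappa+G_\kappa^{-1}\ge2$, this implies $\|G_\kappa^{\pm1}\|\ge1$.

The right side of (5.3) is bounded in trace norm, uniformly in $\kappa$. So Lemma 5.1 applies uniformly. Along a sequence $\kappa\to0$, we obtain strong limits

$$H_\pm=\lim H_{\pm,\kappa},\qquad H_{\pm,\kappa}=G_\kappa^{\pm1}/\|G_\kappa^{\pm1}\|.$$

The barriers prevent these operators from escaping to the ends of the curve.

**Lemma 5.3.** *Both $H_+$ and $H_-$ are nonzero.*

*Proof.* Suppose that $H_\pm=0$ for one choice of sign. By compactness, $H_{\pm,\kappa}\to0$ in norm as maps $\mathcal H^2\to\mathcal H$. They are uniformly bounded on $\mathcal H^2$, so they also tend to zero as maps $\mathcal H^2\to\mathcal H^\sigma$. By duality,

$$\|H_{\pm,\kappa}\|_{\mathcal H^{-\sigma}\to\mathcal H^{-2}}\to0.\tag{5.6}$$

Write $G=G_\kappa$. All implied constants below are independent of $\kappa$ and $\beta$.

*The case $H_+=0$.* Let $\lambda$ be the maximum of $\langle Gf,f\rangle/\langle B_+f,f\rangle$ on $\mathcal H^\beta$. It is attained because $\mathcal H^\beta\subset\mathcal H$ is compact. Choose $\beta$, depending on $\kappa$, so small that $\lambda\ge\|G\|/2$.

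Then $G\le\lambda B_+$, and a maximizer satisfies $Gf=\lambda B_+f$. Iterating $f=\lambda^{-1}B_+^{-1}Gf$ shows that $f\in\mathcal H^2$. By (5.4), (3.8) and Lemma 3.2,

$$-\kappa\langle\rho f,f\rangle\le q_G(f)\le\lambda\bigl(-c\|f\|_{-\sigma}^2+c^{-1}\|f\|_{-2}^2\bigr).$$

Here $\langle\rho f,f\rangle\asymp\|f\|_{-\sigma}^2$ and $\lambda\ge1/2$. For small $\kappa$ we get

$$\|f\|_{-\sigma}\lesssim\|f\|_{-2}\lesssim\|B_+f\|_{-2}\le2\|H_{+,\kappa}f\|_{-2}.$$

This contradicts (5.6).

*The case $H_-=0$.* Let $\lambda$ be the maximum of $\langle B_-f,f\rangle/\langle Gf,f\rangle$ on $\mathcal H$. It is attained because $B_-$ is compact. Choose $\beta$ so small that $\lambda\ge\|G^{-1}\|/2$.

Now $B_-\le\lambda G$, and a maximizer satisfies $B_-f=\lambda Gf$. As before, $f\in\mathcal H^2$, and

$$c\|f\|_{-\sigma}^2-c^{-1}\|f\|_{-2}^2\le\lambda q_G(f)\le\frac\kappa\lambda\langle\rho B_-f,B_-f\rangle\lesssim\kappa\|f\|_{-\sigma}^2.$$

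For small $\kappa$, we get $\|f\|_{-\sigma}\lesssim\|f\|_{-2}\le2\|H_{-,\kappa}B_-f\|_{-2}$. Since $\|B_-f\|_{-\sigma}\lesssim\|f\|_{-\sigma}$, this again contradicts (5.6). ∎

**Proposition 5.4.** *Every stable pair has a quantization.*

*Proof.* Stability includes $\operatorname{tr}R=\epsilon\tau_I=0$. Suppose first that $\|G_\kappa\|\,\|G_\kappa^{-1}\|$ is bounded along a subsequence. Then both factors are bounded. By Lemma 5.1 we can pass to the limit in (5.3), as in Lemma 5.2. The limit satisfies $S(G)=-R$, so it defines a quantization.

Otherwise $H_+H_-=0$. By Lemma 5.3, $\mathcal V=\ker H_+$ is then neither $0$ nor $\mathcal H$. We show that this contradicts stability.

For $\lambda>0$, put $Q=H_{+,\kappa}(H_{+,\kappa}+\lambda)^{-1}$. This operator has finite energy, and direct computation gives $A_j=Q^{-1}[W_j^*,Q](1-Q)^{-1}$. Define $\Theta_j$ by

$$[W_j^*,Q]=Q^{1/2}\Theta_j(1-Q)^{1/2}.\tag{5.7}$$

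Lemma 3.3 and (5.3) give

$$\sum_j\|\Theta_j\|_{\rm HS}^2=\operatorname{tr}(QR)-\kappa\operatorname{tr}\rho Q(G_\kappa-G_\kappa^{-1}).$$

We have $Q=F(G_\kappa)$ for an increasing function $F$. By (5.5), we may replace $Q$ by $Q-F(1)$ in the last trace. That trace is then nonnegative, since $(F(x)-F(1))(x-x^{-1})\ge0$. Hence

$$\sum_j\|\Theta_j\|_{\rm HS}^2\le\operatorname{tr}(QR).\tag{5.8}$$

Relations (5.7) and (5.8) survive strong limits of $Q$ and weak limits of the $\Theta_j$. Let first $\kappa\to0$ and then $\lambda\to0$. In the limit, $Q$ is the projection onto $\mathcal V^\perp$.

By (5.7), $Q$ has finite energy and $[Q,W_j]=(1-Q)\Theta_j^*Q$. So $\mathcal V$ is admissible. By (4.1) and (5.8),

$$\epsilon\,\tau(\mathcal V)\le\operatorname{tr}\bigl((1-Q)R\bigr)+\operatorname{tr}(QR)=0.$$

This contradicts Proposition 4.3. ∎

## 6 Uniqueness and classification

**Lemma 6.1.** *If $G$ defines a quantization, then $G$ has finite energy.*

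*Proof.* On $\mathcal D$ we have $W_j^*G=GW_j^\dagger$. By (3.4), $G\mathcal D\subset\mathcal H^s$ therefore implies $G\mathcal D\subset\mathcal H^{s+1}$. So $G$ preserves $\mathcal D$, and it is continuous there by the closed graph theorem.

Put $Y_j=[W_j^*,G]=G(W_j^\dagger-W_j^*)$. The first identity in (5.1) holds on $\mathcal D$, with $S=-R$. Multiply it by $T_n$ and take the trace:

$$\sum_j\|G^{-1/2}Y_jP\theta_n^{1/2}\|_{\rm HS}^2=\sum_j\operatorname{tr}(Y_j[W_j,T_n])+\operatorname{tr}(GRT_n).$$

By (3.9), the numbers $x_n^2=\sum_j\|Y_jP\theta_n^{1/2}\|_{\rm HS}^2$ satisfy $x_n^2\lesssim x_n+1$. So the $Y_jT_n$ are bounded in Hilbert–Schmidt norm. They converge to $Y_j$ on $\mathcal D$, which proves the claim. ∎

**Lemma 6.2.** *Let $\mathcal H,\mathcal H'$ belong to $(M,\alpha)$ and $(M',\alpha')$. Let $U\colon\mathcal H\to\mathcal H'$ be bounded, with $U(z_jf)=z_jUf$ for $f\in M$. Then $U$ is multiplication by a rational function $\xi$ with $\operatorname{ord}_p\xi\ge\alpha_p'-\alpha_p$ and $\xi M\subset M'$. If the two pairs coincide and $M$ is indecomposable, then $U$ is a scalar.*

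*Proof.* Choose $f_0\in M$ that is nonzero on every component, and put $\xi=Uf_0/f_0$. The rings $\mathbb C[C]$ and $\mathbb C[\Sigma]$ have the same total ring of fractions. Hence $Uf=\xi f$ on $M$, and by continuity on $\mathcal H$.

Lemma 3.1(d) gives $|\xi|\lesssim|t|^{\alpha_p-\alpha_p'}$ near $p$, so $\xi$ is rational. The rational functions in $\mathcal H'$ form $M'$, so $\xi M\subset M'$. If the pairs coincide, the powers of $\xi$ preserve $M$. Then $\xi$ has no poles on $\Sigma$ or at the punctures, and is locally constant. Indecomposability makes it constant. ∎

*Proof of Theorem 2.1.* (a) Sufficiency is Proposition 5.4. Conversely, let $G$ define a quantization. Lemmas 6.1 and 3.3 give $\operatorname{tr}R=0$, so $\tau_I=0$.

Let $\varnothing\ne J\subsetneq I$. Let $E$ and $E'=(EGE+1-E)^{-1}EG$ be the orthogonal projections onto $\mathcal H_J$ for $\langle\ ,\ \rangle$ and $(\ ,\ )$. Both have finite energy. On $\mathcal H_J$, equation (1.1) gives

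$$\sum_j[E'W_j^\dagger,W_j]-\epsilon=\sum_j[E',W_j][E',W_j]^\dagger.$$

The left side differs from $R_{\mathcal H_J}$ by $\sum[a_j,W_j]$, where $a_j=E'(A_j+[W_j^*,E])$ is Hilbert–Schmidt. Lemma 3.3, applied on $\Sigma_J$, shows that $\epsilon\tau_J$ is the trace of the right side. This trace is positive, since $E'$ cannot commute with all $W_j$ by Lemma 6.2.

(b) Compute $\Pi$ with any density. Then choose weights such that

$$\alpha(\Sigma_i)=\gamma_i-\operatorname{tr}(\Pi1_{\{i\}}\Pi).$$

For these weights, $\tau_J=\ell_J-\operatorname{tr}(\Pi1_J\Pi)$. The operator $\Pi1_J\Pi$ lies between $0$ and $1$ and has rank $\ell_J$. So $\tau_J\ge0$, with equality exactly when this operator is a projection. That happens exactly when $1_J$ commutes with $\Pi$, which means $1_JM\subset M$, that is, $J=\varnothing$ or $J=I$.

(c) The claims on commuting operators and on $W_j^\dagger-W_j^*$ are Lemmas 6.2 and 6.1.

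Let $G_1,G_2$ define quantizations, and take adjoints $\dagger$ with respect to the first. The operator $U=G_1^{-1}G_2$ has finite energy and is positive for this inner product. The two adjoints of $W_j$ differ by the Hilbert–Schmidt operator $a_j=U^{-1}[W_j^\dagger,U]$, and $\sum[a_j,W_j]=0$. Lemma 3.3 with $Q=U$ gives

$$\sum_j\operatorname{tr}\bigl([U,W_j]U^{-1}[U,W_j]^\dagger\bigr)=0.$$

So $U$ commutes with the $W_j$, and is a scalar.

By Lemma 5.1, $G$ is invertible on every $\mathcal H^s$. The domain of the Hilbert space adjoint of $X_k|_{\mathcal D}$ therefore consists of those $f\in\mathcal H$ for which $X_kf\in\mathcal H^{-1}$ lies in $\mathcal H$. By (3.9) and the boundedness of the $A_j$, $[X_k,T_n]\to0$ strongly. So $T_nf\in\mathcal D$ converges to $f$ in the graph norm. This proves essential self-adjointness.

(d) Apply Lemma 6.2 to an equivalence and its inverse to obtain $\xi$. Conversely, multiplication by such a $\xi$ carries a quantization of $(M,\alpha)$ to one of $(M',\alpha')$, and the latter is unique by (c). ∎

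## 7 Relation to the classical curve

We recover the curve through coherent states, as is customary in matrix geometry [10, 13]. Fix a quantization of $(M,\alpha)$, with $M$ indecomposable. In this section norms refer to $(\ ,\ )$.

For $x\in\Sigma$, define $k_x$ by $f(x)=(f,k_x)$. It belongs to $\mathcal D$ by Lemmas 3.1 and 5.1, and is nonzero for all but finitely many $x$. For such $x$, put $e_x=k_x/\|k_x\|$ and

$$\omega=|z'|^2\mathrm d^2t,\qquad\omega_\epsilon=\epsilon\,\partial\bar\partial\log\|k_x\|^2\,\mathrm d^2t.$$

Thus $\omega$ is the Euclidean area form of $C$. The form $\omega_\epsilon$ is $\epsilon$ times the Fubini–Study area form of the family of states $e_x$. The Poisson bracket of $\omega$ is given by $\{\bar z_j,z_k\}=2\mathrm i\,\bar z_j'z_k'/|z'|^2$.

**Theorem 7.1.** *Let $\Lambda=\deg C-\chi(\Sigma)+\ell_I$, a number independent of $\epsilon$ and $\alpha$.*

*(a) In every unit vector of $\mathcal D$, the variances of $X_1,\dots,X_{2m}$ add up to at least $\epsilon/2$. If equality holds, the expectation of $(W_1,\dots,W_m)$ lies on $C$. Equality holds for $e_x$, with expectation $z(x)$.*

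*(b) We have $\omega_\epsilon\ge\omega$ and $\displaystyle\int_\Sigma(\omega_\epsilon-\omega)\le\pi\Lambda\epsilon$.*

*(c) For all $j,k$,*

$$\int_\Sigma\Bigl|\frac1\epsilon\bigl([W_j^\dagger,W_k]e_x,e_x\bigr)-\frac1{2\mathrm i}\{\bar z_j,z_k\}(x)\Bigr|\,\omega\le2\pi\Lambda\epsilon.$$

*Proof.* (a) Let $w_j=(W_jf,f)$. By (1.1), the sum of the variances is $\epsilon/2+\sum\|(W_j^\dagger-\bar w_j)f\|^2$. If the last sum vanishes, then $F(w)=(F(W)f,f)=0$ for every polynomial $F$ vanishing on $C$. Finally, $W_j^\dagger k_x=\overline{z_j(x)}k_x$.

(b) Put $f_j=(z_j-z_j(x))e_x$. The matrix

$$\Phi_{jk}=\epsilon^{-1}([W_j^\dagger,W_k]e_x,e_x)=\epsilon^{-1}(f_k,f_j)$$

is positive semidefinite, and has trace one by (1.1).

Let $k_x'$ be the component orthogonal to $k_x$ of the vector representing $f\mapsto f'(x)$. Then $\partial\bar\partial\log\|k_x\|^2=\|k_x'\|^2/\|k_x\|^2$. The function $f=\sum u_jf_j$ vanishes at $x$, so

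$$(f,k_x')=f'(x)=\|k_x\|\sum_j u_jz_j'(x).$$

The Cauchy–Schwarz inequality now gives the matrix inequality

$$\Phi\ge\frac\omega{\omega_\epsilon}\,\Psi,\qquad\Psi_{jk}=\frac{\bar z_j'z_k'}{|z'|^2}.\tag{7.1}$$

Taking traces shows that $\omega_\epsilon\ge\omega$. So $\log\|k_x\|^2-|z|^2/\epsilon$ is subharmonic on $\Sigma$. By Lemma 3.1(d), it equals $2(k_p-1-\alpha_p)\log|t|+O(1)$ near $p$. Green's formula gives

$$\int_\Sigma(\omega_\epsilon-\omega)\le\pi\epsilon\sum_p(k_p-1-\alpha_p),$$

where we have dropped the point masses at the zeros of $k_x$. We have $\sum k_p=\deg C$, and $\sum\alpha_p=\sum\gamma_i-\ell_I$ by stability. The bound on $\gamma_i$ in Proposition 4.2 shows that the last sum over $p$ is at most $\Lambda$.

(c) Both $\Phi$ and $\Psi$ have trace one. By (7.1), the trace norm of $\Phi-\Psi$ is at most $2(1-\omega/\omega_\epsilon)$. Multiply by $\omega\le\omega_\epsilon$ and use (b). ∎

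## 8 Conclusion and outlook

Equation (1.1) has a solution on every reduced affine algebraic curve, for all $\epsilon>0$, and the solution has the curve as its classical limit. The construction is not explicit. It would be interesting to describe it by special functions for curves without symmetry, as [4, 7, 8] do for the parabola.

For irreducible $C$, the proofs of Proposition 4.2 and Theorem 7.1 give

$$\chi(\Sigma)-n_\Sigma\le\gamma\le\deg C-n_\Sigma.$$

The metaplectic correction found in [5] suggests that $\gamma$ is the midpoint of this interval, the value corresponding to half-forms. We have not proved this.

The classification concerns inner products comparable to (1.3). We do not know for which curves it exhausts all solutions of rank one. Nor have we treated modules of higher rank on singular curves, non-reduced curves, or transcendental curves. In higher rank on a smooth curve, Corollary 2.3 suggests that every finite-dimensional unitary representation of $\pi_1(C)$ gives a quantum minimal surface.
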